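# The Exact Complexity of Relational Properties of MDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Relational properties* compare the probabilities of several events in a Markov decision process (MDP), possibly under different schedulers and from different initial states. For reachability objectives, model checking them is known to be PSPACE-hard and in EXPTIME. The same gap was open for the classical multiple reachability problem. We show that both problems are PSPACE-complete. The upper bound covers Boolean combinations of until and Büchi objectives, Boolean combinations of comparisons, and any fixed number of scheduler quantifier alternations. It holds even though the optimal value can have exponentially many bits and lie doubly exponentially close to the threshold. We also classify the neighbouring cases. With $k$ quantifier blocks, the problem is $\Sigma_k^p$-complete for Büchi objectives and $\Sigma_{k-1}^{\mathrm{EXP}}$-complete for $\omega$-regular objectives given by deterministic automata. With unbounded alternation, all three versions are complete for alternating exponential time with polynomially many alternations.

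## 1 Introduction

A *Markov decision process* (MDP) describes a system whose evolution depends both on chance and on the decisions of a *scheduler*. Once several goals are involved, a basic question is:

> *"Can one scheduler visit each of the sets $T_1,\dots,T_m$ with a prescribed probability?"*

This is the *multiple reachability* problem [11, 18]. The *relational properties* of Gerlach, Winkler, Ábrahám, Bonakdarpour and Junges [14] go further and compare probabilities with each other:

> *"Can one scheduler visit all of these sets with the same probability?"*

Gerlach et al. prove that their problems RelReach (one comparison of a weighted sum of reachability probabilities with a bound) and MORelReach (a conjunction of such comparisons) are PSPACE-hard and in EXPTIME. They leave the exact complexity open, and ask whether the values arising in their algorithm fit into polynomially many bits. They name Rabin conditions, $\omega$-regular objectives and quantifier alternation as further directions.

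### Results

We settle the complexity of these problems and of the three extensions.

**Verifying relational properties.** Our main result is a polynomial-space algorithm for all relational properties of [14], extended by Rabin conditions and by any fixed number of quantifier alternations. The algorithm enumerates the vertices of the polytope of achievable probability vectors. A scheduler may need exponential memory, so a direct count allows doubly exponentially many vertices. We show that there are only singly exponentially many, and that each of their bits can be recomputed on demand.

**Computational complexity.** Table 1 gives the resulting classification. We also answer the question about bit lengths in the negative: polynomially many bits do not even separate the optimal value from the threshold.

| Boolean combinations of | one $\exists$-block | $k$ blocks, $k$ fixed | unbounded alternation |
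|---|---|---|---|
| Büchi objectives | NP | $\Sigma_k^p$ | $\mathrm{AEXP}_{\mathrm{pol}}$ |
| until and Büchi objectives | **PSPACE** | **PSPACE** | $\mathrm{AEXP}_{\mathrm{pol}}$ |
| deterministic Büchi automata | EXPTIME | $\Sigma_{k-1}^{\mathrm{EXP}}$ | $\mathrm{AEXP}_{\mathrm{pol}}$ |

*Table 1. Model checking over general schedulers. Each problem is complete for the class shown.*

### Contributions and Structure

After an example (Section 2) and preliminaries (Section 3), we state the classification in Section 4. Section 5 contains the polynomial-space algorithm. Sections 6 and 7 treat Büchi and $\omega$-regular objectives, and Section 8 discusses earlier work. Two lower-bound constructions are deferred to the appendix.

## 2 Motivating Example

An unreliable robot starts in state $s$ and inspects sites $T_1,\dots,T_m$. Let $p_i(\sigma)=\Pr_s^\sigma(\Diamond T_i)$. The MORelReach property

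$$\exists\sigma.\ p_1(\sigma)=\dots=p_m(\sigma)\ \wedge\ p_1(\sigma)\ge 0.9$$

asks for a fair and reliable inspection. Fairness might be obtained by deliberately neglecting the easy sites. To exclude this, we can require Pareto optimality:

$$\exists\sigma\,\forall\tau.\ \bigwedge_i p_i(\sigma)=p_1(\sigma)\ \wedge\ \Big(\bigwedge_i p_i(\tau)\ge p_i(\sigma)\ \to\ \bigwedge_i p_i(\tau)=p_i(\sigma)\Big).$$

The method of [14] decides the first property by a linear program over up to $2^m$ copies of the MDP, and does not cover the second. Both are statements about the set of all vectors $(p_1(\sigma),\dots,p_m(\sigma))$, which has dimension at most $m$. Our algorithm works with this set and decides both in polynomial space.

## 3 Preliminaries: MDPs, Space Bounds, Linear Arithmetic

**MDPs.** An MDP $\mathcal M=(S,\mathit{Act},\mathbf P)$ is finite, has an enabled action in every state, and has rational probabilities written in binary. A *scheduler* maps finite paths to distributions over enabled actions. We write $\Pr_s^\sigma$ and $\mathbb E_s^\sigma$ for the induced measure and expectation, and $\mathrm{Inf}(\pi)$ for the set of states occurring infinitely often in $\pi$.

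An *EC set* is the state set of an end component, that is, of a closed and strongly connected sub-MDP. Whether a set is an EC set can be tested in polynomial time. We use three standard facts [4, Ch. 10], [3].

- **(F1)** Under every scheduler, $\mathrm{Inf}(\pi)$ is almost surely an EC set. From each state of an EC set $C$, some scheduler stays in $C$ and achieves $\mathrm{Inf}(\pi)=C$ almost surely.
- **(F2)** One memoryless deterministic scheduler maximizes a given reachability probability from all states.
- **(F3)** Private random choices, such as an initial lottery among schedulers, give schedulers no additional power. Conversely, every scheduler is equivalent to a lottery among deterministic ones.

**Space bounds.** Let $n$ be the input size. An object is *short* if its length is at most $\mathrm{poly}(n)$, and *long* if its length is at most $2^{\mathrm{poly}(n)}$. Transducers have a read-only input and a write-only output, and only their work tape is counted. Rationals are stored as unreduced fractions.

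- **(F4)** Consider a uniform sequence of polynomially many transducers, with a common polynomial space bound and a common long bound on their outputs. Their composition runs in polynomial space: each stage recomputes an input symbol whenever it needs it.
- **(F5)** Comparisons, iterated sums and iterated products of rationals of total length $N$ can be computed in space $(\log N)^{O(1)}$, as can the value of a Boolean formula of length $N$. This follows from the usual circuits of polylogarithmic depth [6]. By Leibniz's formula, $b\times b$ determinants take space $(b+\log N)^{O(1)}$.

The class $\Sigma_j^{\mathrm{EXP}}$ consists of the languages $\{z\mid \exists X_1\forall X_2\cdots X_j.\ R(z,X_1,\dots,X_j)\}$, where the strings $X_i$ have length $2^{\mathrm{poly}(|z|)}$ and $R$ is decidable in time $2^{\mathrm{poly}(|z|)}$. Thus $\Sigma_0^{\mathrm{EXP}}=\mathrm{EXPTIME}$ and $\Sigma_1^{\mathrm{EXP}}=\mathrm{NEXPTIME}$. The class $\mathrm{AEXP}_{\mathrm{pol}}$ is alternating exponential time with polynomially many alternations.

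**Linear arithmetic.** The next two lemmas are versions of the classical test-point method [12, 20]. We prove them because we need bounds that separate the number of variables from the length of the formula.

Let $H$ be a finite set of affine functions on $\mathbb R^b$ that contains the $2b$ functions $1\pm y_j$. A *corner* is the common zero of $b$ functions in $H$ with linearly independent linear parts. A *sample point* is an average of $b+1$ corners, with repetitions allowed. There are at most $|H|^{b(b+1)}$ sample points.

**Lemma 3.1.** *For every $y\in[-1,1]^b$ there is a sample point at which every function in $H$ has the same sign as at $y$.*

*Proof.* Let $F$ be defined by the constraints $\ell=0$, $\ell\ge0$ or $\ell\le0$ for $\ell\in H$, according as $\ell(y)$ is zero, positive or negative. Then $F$ is a polytope containing $y$, and its vertices are corners. By Carathéodory's theorem, $y$ is a combination with positive weights of at most $b+1$ vertices. Repeat one of them to obtain $b+1$, and take the average.

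No $\ell\in H$ takes both signs on $F$. Hence $\ell$ vanishes at either combination exactly when it vanishes at all the vertices used. ∎

**Lemma 3.2.** *Consider a sentence $Q_1y_1\in[-1,1]^{b_1}\cdots Q_ky_k\in[-1,1]^{b_k}.\ \Theta$, where $\Theta$ is a Boolean combination of affine inequalities. Let it have length $N$, at most $v\ge2$ variables, and coefficients of bit length at most $L$.*

*(a) For fixed $k$, it can be decided in space $(v+\log N)^{O(1)}$.*

*(b) There are bounds $B_1\le\dots\le B_k\le L\,v^{O(k)}$, depending only on $L,v,k$, with the following property. For every $j\le k$, the truth value is unchanged if each $y_i$ with $i\le j$ is restricted to rational entries of bit length at most $B_i$.*

*Proof.* Consider $\exists y\in[-1,1]^b.\ \Theta(x,y)$, and let $H$ consist of the functions in $\Theta$ and the functions $1\pm y_j$. Any $b$ of them with linearly independent $y$-parts determine $y$ as an affine function of $x$, by Cramer's rule. Let $\mathcal T$ be the set of averages of $b+1$ such maps. Applying Lemma 3.1 for each fixed $x$ shows that the formula is equivalent to

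$$\bigvee_{t\in\mathcal T}\big(t(x)\in[-1,1]^b\wedge\Theta(x,t(x))\big).$$

The coefficients of this formula and of the maps $t$ have bit length at most $Lv^c$ for an absolute constant $c$, regardless of $|H|$. The formula has length $(N+v)^{O(v^2)}$. By (F5) it can be computed in space $(v+\log N)^{O(1)}$. Universal blocks are dual.

For (a), compose the $k$ eliminations and evaluate the resulting formula.

For (b), all maps $t$ in all $k$ rounds have coefficients of bit length at most $Lv^{ck}$. If block $i$ has a witness or counterexample, it has one of the form $t(y_1,\dots,y_{i-1})$. After enlarging $c$, we may therefore take $B_0=0$ and $B_i=v^c(B_{i-1}+Lv^{ck})$. Downward induction from $j$ shows that the restricted and unrestricted quantifiers agree on all assignments that respect the earlier bounds. ∎

## 4 Problem Statement: Checking MDPs Against Quantified Relational Properties

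**Syntax.** A *path formula* is a Boolean combination of atoms. We distinguish three increasing classes, where $T,T'\subseteq S$.

- Class $\mathsf B$ has the atoms $\Box\Diamond T$. It includes coBüchi, Rabin and Streett conditions.
- Class $\mathsf U$ also has the atoms $T\,\mathcal U\,T'$. It includes reachability and safety.
- Class $\mathsf A$ also has deterministic Büchi automata over $S$ as atoms. It expresses all $\omega$-regular objectives.

A *comparison* has the form $\sum_i q_i\Pr_{s_i}^{\sigma_{j_i}}(\psi_i)\ge q$ with rational $q_i,q$. A *relational sentence* has the form

$$\exists\bar\sigma_1\,\forall\bar\sigma_2\cdots Q_k\bar\sigma_k.\ \Phi,$$

where each $\bar\sigma_i$ is a block of scheduler variables and $\Phi$ is a Boolean combination of comparisons. The relations $>$, $=$, $\approx_\epsilon$ and $\not\approx_\epsilon$ of [14] are definable.

**Semantics.** Quantifiers range over all history-dependent randomized schedulers.

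**Problem 1** ($\mathrm{Rel}_k^{\mathsf C}$)**.** Given an MDP and a relational sentence with at most $k$ blocks and path formulas in class $\mathsf C$, decide whether the sentence is true. We write $\mathrm{Rel}_*^{\mathsf C}$ if the number of blocks is unrestricted.

The general model-checking problem of [14] is a special case of $\mathrm{Rel}_1^{\mathsf U}$.

**Theorem 4.1.** *For every fixed $k\ge1$:*

1. *$\mathrm{Rel}_k^{\mathsf U}$ is PSPACE-complete.*
2. *$\mathrm{Rel}_k^{\mathsf B}$ is $\Sigma_k^p$-complete.*
3. *$\mathrm{Rel}_k^{\mathsf A}$ is $\Sigma_{k-1}^{\mathrm{EXP}}$-complete.*

*Moreover, $\mathrm{Rel}_*^{\mathsf B}$, $\mathrm{Rel}_*^{\mathsf U}$ and $\mathrm{Rel}_*^{\mathsf A}$ are $\mathrm{AEXP}_{\mathrm{pol}}$-complete.*

Let $\psi_1,\dots,\psi_d$ be the path formulas in the sentence. The *achievable set* of a state $s$ is

$$A_s=\{(\Pr\nolimits_s^\sigma(\psi_1),\dots,\Pr\nolimits_s^\sigma(\psi_d))\mid\sigma\text{ a scheduler}\}.$$

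It is convex by (F3). As observed in [14], a scheduler can behave independently from different initial states. Quantifying over a scheduler therefore amounts to quantifying over one vector in $A_s$ for each initial state $s$.

## 5 Relational Reachability

We first give the algorithm for class $\mathsf U$, and then discuss its consequences and the precision it needs.

### 5.1 Verifying Relational Properties in Polynomial Space

**Step 1: Record first visits.** A *record* is a nonempty word $h$ over $S$ without repetitions. We also treat $h$ as a set. For a path $\pi$ starting in the last state of $h$, let $h\triangleright\pi$ be $h$ followed by the other states of $\pi$, in order of first occurrence.

Define $\chi(h,C)\in\{0,1\}^d$ by evaluating $\psi_1,\dots,\psi_d$ as follows.

- $\Box\Diamond T$ is true if $C\cap T\ne\emptyset$.
- $T\,\mathcal U\,T'$ is true if $h$ contains a state of $T'\cup(S\setminus T)$ and the first such state is in $T'$.

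A path $\pi$ from $s$ then has truth vector $\chi(s\triangleright\pi,\mathrm{Inf}(\pi))$. Put

$$A_h=\{\mathbb E^\sigma_{\mathrm{last}(h)}[\chi(h\triangleright\pi,\mathrm{Inf}(\pi))]\mid\sigma\text{ a scheduler}\}.$$

For one-letter records, this agrees with $A_s$.

**Step 2: Optimize until the next new state.** A *plan* for $h$ assigns to each $u\in h$ either an enabled action or an instruction to *stop in $C$*, where $C$ is an EC set with $u\in C\subseteq h$. We run the plan from $\mathrm{last}(h)$ until it stops or enters a state outside $h$. The plan is *proper* if one of these happens almost surely.

For a proper plan $\kappa$, let $p_{\kappa,t}$ be the probability of entering $t\notin h$, and let

$$b_\kappa=\sum_C\Pr(\kappa\text{ stops in }C)\,\chi(h,C).$$

Plans are short. Properness, $p_{\kappa,t}$ and $b_\kappa$ are computable in polynomial time from a Markov chain of polynomial size.

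**Lemma 5.1.** *Let $h$ be a record, and let $g_t\in A_{ht}$ for each $t\notin h$.*

*(a) For every proper plan $\kappa$, the vector $b_\kappa+\sum_{t\notin h}p_{\kappa,t}\,g_t$ lies in $A_h$.*

*(b) Let $w\in\mathbb R^d$, and suppose that each $g_t$ maximizes $w\cdot x$ over $A_{ht}$. Then one of the vectors in (a) maximizes $w\cdot x$ over $A_h$.*

*Proof.* (a) Follow $\kappa$. If it stops in $C$, switch to the scheduler from (F1). If it enters $t\notin h$, switch to a scheduler that achieves $g_t$.

(b) Choose $a>\|w\|_1$, and define positive payoffs

$$r(t)=a+w\cdot g_t,\qquad r(C)=a+w\cdot\chi(h,C).$$

Consider the finite MDP in which entering $t\notin h$ ends the run with payoff $r(t)$, and in which one may stop in an EC set $C\subseteq h$, from any of its states, with payoff $r(C)$. Runs that never end have payoff $0$. After scaling, this is a reachability problem. By (F2), some plan $\kappa$ is optimal from all states. The optimal values $V$ satisfy

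$$V(t)=r(t),\qquad V(u)\ge r(C)\ \ (u\in C\subseteq h),\qquad V(u)\ge\sum_{u'}\mathbf P(u,\alpha,u')V(u')\ \ (u\in h).$$

The plan $\kappa$ is proper. Otherwise its Markov chain has a bottom strongly connected component inside $h$ in which it never stops. That component is an EC set of value $0$, contradicting $r(C)>0$. Hence

$$V(\mathrm{last}(h))=a+w\cdot\Big(b_\kappa+\sum_t p_{\kappa,t}\,g_t\Big).$$

Now fix any scheduler $\sigma$. Let $s_0s_1\dots$ be the random state sequence from $\mathrm{last}(h)$, and let $\tau\le\infty$ be the first time it leaves $h$. The process $V(s_{\min(i,\tau)})$ is a bounded supermartingale. It converges almost surely to some $Z$ with $\mathbb E[Z]\le V(\mathrm{last}(h))$.

If $\tau=\infty$, then $C=\mathrm{Inf}(\pi)$ is almost surely an EC set inside $h$. For $u\in C$ we have $Z=V(u)\ge r(C)$, and $r(C)$ is the value of $a+w\cdot\chi$ on this path.

If $\tau<\infty$ and $s_\tau=t$, then $Z=r(t)$. Conditioned on the path up to time $\tau$, the expectation of $\chi$ belongs to $A_{ht}$. The conditional expectation of $a+w\cdot\chi$ is therefore at most $r(t)$.

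Together, these give $a+w\cdot\mathbb E^\sigma[\chi]\le\mathbb E[Z]\le V(\mathrm{last}(h))$. ∎

**Step 3: Enumerate the optima for all weights.** Combining the vertices of the sets $A_{ht}$ in all possible ways would give doubly exponentially many vectors. Most combinations are unnecessary, because Lemma 5.1(b) uses the same weight $w$ for every record. We therefore treat all records together.

A *$j$-profile* is a family $g=(g_h)$, indexed by the records of length at least $j$, with $g_h\in A_h$. It is *optimal for $w$* if every $g_h$ maximizes $w\cdot x$ over $A_h$. A list of $j$-profiles is *complete* if it contains an optimal profile for every $w\in\mathbb R^d$.

Let $G_{|S|+1}$ consist of the empty profile. For $j=|S|,\dots,1$, build $G_j$ by doing the following for each $g\in G_{j+1}$.

1. For each record $h$ of length $j$ and each proper plan $\kappa$ for $h$, form the *candidate* $b_\kappa+\sum_t p_{\kappa,t}\,g_{ht}$.
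2. Let $H_g$ consist of the functions $w\mapsto w\cdot(c-c')$ for all pairs of these candidates, together with the functions $1\pm w_i$.
3. For each sample point $w'$ of $H_g$, output the extension of $g$ that assigns to each $h$ of length $j$ its first candidate $c$ maximizing $w'\cdot c$.

**Lemma 5.2.** *Every list $G_j$ is complete and long, and can be computed in polynomial space.*

*Proof. Completeness.* The extensions are profiles by Lemma 5.1(a). Let $w$ be given, scaled to lie in $[-1,1]^d$. By induction, some $g\in G_{j+1}$ is optimal for $w$. By Lemma 3.1, some sample point $w'$ of $H_g$ orders the candidates of $g$ exactly as $w$ does. By Lemma 5.1(b), the corresponding extension is optimal for $w$.

*Number of profiles.* The number $\Lambda$ of pairs consisting of a record and a plan is at most $2^{\mathrm{poly}(n)}$. We have $|H_g|\le\Lambda^2+2d$, however large $G_{j+1}$ is. Thus

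$$|G_j|\le|G_{j+1}|\,(\Lambda^2+2d)^{d(d+1)},\qquad\text{so}\qquad |G_j|\le(\Lambda^2+2d)^{d(d+1)|S|}=2^{\mathrm{poly}(n)}.$$

*Bit length.* The sample points serve only for comparisons and are not stored. Each coordinate of a candidate is a short rational plus at most $|S|$ products of a short rational with an old entry. The maximal bit length $L_j$ of an entry therefore satisfies

$$L_j\le(|S|+1)(L_{j+1}+\mathrm{poly}(n)).$$

After $|S|$ rounds it is still at most $2^{\mathrm{poly}(n)}$. There are at most $(|S|+1)^{|S|}$ records, so every $G_j$ is long, with a bound independent of $j$.

*Space.* The transducer from $G_{j+1}$ to $G_j$ loops over short names. A profile is named by its position, a candidate by $(h,\kappa)$, and a sample point by $d(d+1)$ members of $H_g$. Computing candidates, corners, averages and scalar products, and comparing the results, takes a constant number of layers of the operations in (F5). Each round thus runs in polynomial space. By (F4), so does the composition of the $|S|$ rounds. ∎

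**Theorem 5.3.** *For path formulas in class $\mathsf U$, the set $A_s$ is a polytope with at most $2^{\mathrm{poly}(n)}$ vertices. A long list $W_s$ with $A_s=\mathrm{conv}\,W_s$ can be computed in polynomial space.*

*Proof.* Let $W_s=\{g_s\mid g\in G_1\}$. Convexity gives $\mathrm{conv}\,W_s\subseteq A_s$. A point of $A_s$ outside $\mathrm{conv}\,W_s$ could be strictly separated from it by some weight $w$, which contradicts the completeness of $G_1$. ∎

**Step 4: Replace schedulers by real variables.** For each scheduler variable and each initial state $s$, introduce variables $x\in[-1,1]^d$ and $\lambda\in[-1,1]^{d+1}$, with the guard

$$\Gamma_s(x,\lambda)\ :=\ \lambda\ge0\ \wedge\ \sum_i\lambda_i=1\ \wedge\bigvee_{a_0,\dots,a_d\in W_s}x=\sum_i\lambda_ia_i.\tag{5.1}$$

By Carathéodory's theorem, $\Gamma_s(x,\lambda)$ holds for some $\lambda$ exactly when $x\in A_s$.

Replace existential scheduler quantifiers by $\exists x,\lambda\,(\Gamma_s\wedge\cdots)$ and universal ones by $\forall x,\lambda\,(\Gamma_s\to\cdots)$. Replace each probability by the appropriate coordinate of $x$, and move the guards into the quantifier-free part. The result is an equivalent linear sentence with the same number of blocks. It is long, but has only polynomially many variables.

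**Overall algorithm.** Produce this sentence with the transducers of Steps 3 and 4, and decide it by Lemma 3.2(a). For fixed $k$, the composition runs in polynomial space by (F4).

### 5.2 Complexity of Relational Reachability

Deciding whether one scheduler reaches each of $T_1,\dots,T_m$ almost surely is PSPACE-hard [18, Thm. 2]. This is a multiple reachability instance. As noted in [14], it is also the RelReach instance $\exists\sigma.\ \sum_i\Pr_s^\sigma(\Diamond T_i)\ge m$. Together with the algorithm, this proves Theorem 4.1(1) and the following.

**Corollary 5.4.** *RelReach, MORelReach, the general model-checking problem of [14], and the multiple reachability problem are PSPACE-complete.*

The upper bound also allows nonlinear comparisons, such as those for conditional probabilities or independence.

**Corollary 5.5.** *For fixed $k$, the problem $\mathrm{Rel}_k^{\mathsf U}$ remains in PSPACE if comparisons may contain products of probabilities.*

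*Proof.* We use Renegar's theorem [19, Thm. 1.1]. It concerns sentences over the reals with $k$ blocks of sizes $b_i$ and with $m$ integer polynomials of degree at most $D$ and bit length at most $L$. Such a sentence can be decided in parallel time

$$(\log L)\Big[2^k\Big(\prod_i b_i\Big)\log(mD)\Big]^{O(1)},$$

plus the parallel time needed to evaluate its Boolean structure.

Carry out Step 4, name the arithmetic subterms by new variables in the last block, and clear denominators. Then $D=2$, the $b_i$ are polynomial, and $m,L\le2^{\mathrm{poly}(n)}$. The parallel time is polynomial, and hence so is the space [6]. ∎

One might hope to avoid long numbers by rounding. However, no separation bound with polynomially many bits holds. The proof is in Appendix A.

**Theorem 5.6.** *There are RelReach instances of size polynomial in $m$ for which*

$$0<\max_\sigma\sum_i q_i\Pr\nolimits_s^\sigma(\Diamond T_i)-q\le2^{-\Omega(2^m)}.$$

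*In particular, the maximum has $\Omega(2^m)$ bits in lowest terms.*

## 6 Relational Büchi

### 6.1 Verifying Relational Büchi Properties

In class $\mathsf B$, the vector $\chi(h,C)$ does not depend on $h$. Hence $A_s=A_h$ for any record $h$ that contains all states and ends in $s$. Lemma 5.1 and the separation argument of Theorem 5.3 give

$$A_s=\mathrm{conv}\{b_\kappa\mid\kappa\text{ a proper plan for }h\}.\tag{6.1}$$

Use these vectors as $W_s$ in (5.1). All coefficients are then short. By Lemma 3.2(b), the variables can be restricted to rationals of bit length $n^{O(k)}$.

An alternating machine guesses these rationals block by block. With each pair $(x,\lambda)$ it also guesses $d+1$ plans, which select a disjunct of (5.1). These guesses belong to the same quantifier block, since guards occur positively under existential quantifiers and negatively under universal ones. The selected disjuncts and $\Phi$ are evaluated in time polynomial in the length of the guesses. Thus $\mathrm{Rel}_k^{\mathsf B}\in\Sigma_k^p$ for fixed $k$.

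### 6.2 Complexity of Relational Büchi

Let $\mathcal M_0$ have a state $s$ with two actions, leading to absorbing states $t$ and $t'$. The quantity $z(\sigma)=\Pr_s^\sigma(\Box\Diamond\{t\})$ takes every value in $[0,1]$. In a quantified Boolean formula with $k$ blocks, replace each variable by a comparison $z(\sigma)\ge\frac12$ with its own scheduler variable. This proves $\Sigma_k^p$-hardness and completes Theorem 4.1(2).

**Theorem 6.1.** *$\mathrm{Rel}_*^{\mathsf B}$ is $\mathrm{AEXP}_{\mathrm{pol}}$-hard, even on $\mathcal M_0$.*

*Proof.* Deciding prenex sentences over $(\mathbb R,+,<,0,1)$ is $\mathrm{AEXP}_{\mathrm{pol}}$-hard. Berman [5] proves this for time $2^{O(n)}$ and linearly many alternations, and padding gives the stated form. It suffices to reduce to sentences whose variables range over $[-1,1]$, since such a variable can be replaced by $2z(\sigma)-1$.

Let $\theta=Q_1x_1\cdots Q_rx_r.\ \varphi$. Replacing the constant $1$ by any $x_0>0$ preserves its truth value. By quantifier elimination, the subformula after $Q_ix_i$ is then equivalent to a Boolean combination of homogeneous linear inequalities in $x_0,\dots,x_i$. As a function of $x_i$, its truth value changes only at finitely many points, each a linear form in $x_0,\dots,x_{i-1}$. So there is a constant $C\ge1$, depending on $\theta$, such that witnesses and counterexamples can always be chosen with $|x_i|\le C\max_{j<i}|x_j|$.

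Let $\theta'(\beta_0,\dots,\beta_r)$ be the formula with $x_0=\beta_0$ and with each $x_i$ restricted to $[-\beta_i,\beta_i]$. It is equivalent to $\theta$ whenever $\beta_0>0$ and $C\beta_{i-1}\le\beta_i$ for all $i$.

To avoid writing down $C$, we use the quantifier "for all sufficiently small" (cf. [7]):

$$\mathsf S\beta.\ \xi\quad:=\quad\exists\gamma\in(0,1]\ \forall\beta\in(0,\gamma].\ \xi.$$

If $\xi$ has a constant truth value for all sufficiently small $\beta>0$, then $\mathsf S\beta.\,\xi$ has that value. Applying this successively to $\beta_0,\beta_1,\dots$ gives

$$\theta\iff\mathsf S\beta_{r-1}\cdots\mathsf S\beta_0.\ \theta'(\beta_0,\dots,\beta_{r-1},1).$$

The right-hand side has polynomial size, and all its variables lie in $[-1,1]$. Its range restrictions can be moved into the quantifier-free part. ∎

## 7 Relational $\omega$-Regular Properties

### 7.1 Verifying Relational $\omega$-Regular Properties

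Express the until atoms as automata, and form the product $\mathcal M'$ of the MDP with all automata. Since the automata are deterministic, the achievable sets do not change. The product is long, and its path formulas lie in class $\mathsf B$, with at most $n$ Büchi sets.

Apply Section 6.1 to $\mathcal M'$. Plans and coefficients are now long, but the number $v$ of real variables is still polynomial. The bound $Lv^{O(k)}$ of Lemma 3.2(b) is at most $2^{\mathrm{poly}(n)}$ for every $k\le n$. Hence $\mathrm{Rel}_*^{\mathsf A}\in\mathrm{AEXP}_{\mathrm{pol}}$. With Theorem 6.1, this proves the last assertion of Theorem 4.1.

For fixed $k$, we guess only the first $k-1$ blocks and decide the last one deterministically, following [11]. By negation, we may assume that this block is existential.

For each state $u$ of $\mathcal M'$, compute the truth vectors $\xi\in\{0,1\}^d$ of the EC sets containing $u$. To do so, enumerate the families $I$ of Büchi sets, forbid the states of all Büchi sets outside $I$, and test whether $u$ lies in a maximal end component that meets every set in $I$. For each vector $\xi$ found, add an action from $u$ to a fresh absorbing state $\bot_\xi$. Then

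$$A_s=\Big\{\sum_\xi r_\xi\,\xi\ \Big|\ r\text{ is a distribution and some scheduler reaches each }\bot_\xi\text{ with probability at least }r_\xi\Big\}.$$

The inclusion $\subseteq$ follows from (6.1) and convexity. For $\supseteq$, the new actions are almost surely used, and they can be simulated by (F1) and (F3).

For absorbing targets, the achievable threshold vectors $r$ form the projection of a linear system whose size is polynomial in the MDP [11, Thm. 3.2]. Now enumerate the truth assignments to the comparisons that satisfy $\Phi$. Each gives a long system of strict and non-strict linear inequalities, which can be solved in exponential time. Thus $\mathrm{Rel}_k^{\mathsf A}\in\Sigma_{k-1}^{\mathrm{EXP}}$.

### 7.2 Complexity of Relational $\omega$-Regular Properties

The following lower bound completes the proof of Theorem 4.1.

**Theorem 7.1.** *For every $k\ge1$, the problem $\mathrm{Rel}_k^{\mathsf A}$ is $\Sigma_{k-1}^{\mathrm{EXP}}$-hard.*

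The proof is in Appendix B. It exploits the fact that Theorem 5.3 fails for automata. We construct an achievable polygon with doubly exponentially many vertices, so that a single vertex encodes an arbitrary string of exponential length.

## 8 Related Work

**Multi-objective model checking.** Courcoubetis and Yannakakis [9] optimize weighted sums of probabilities of regular events. Adding actions for stopping in end components, as in Lemma 5.1, is standard in this line of work. Etessami et al. [11] decide Boolean combinations of probability thresholds in time polynomial in the MDP, and the EXPTIME upper bound for $\mathrm{Rel}_1^{\mathsf A}$ is essentially theirs. Forejt et al. [13] explore Pareto curves through weighted sums.

Randour et al. [18] prove that *almost-sure* multiple reachability is PSPACE-complete, by recursion on the targets already visited. For general thresholds, the known bounds were PSPACE-hardness and exponential time, as also recorded in [2]. Their recursion returns truth values, whereas ours must return entire polytopes.

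**Probabilistic hyperlogics.** Model checking HyperPCTL [1] and PHL [10] is undecidable on MDPs. The closest work to ours is [14], from which we take the notion of relational property and the separation of initial states. It proves NP-completeness for a single comparison of Büchi probabilities, and conjectures that its approach extends to conjunctions. Theorem 4.1(2) gives NP-completeness for all Boolean combinations.

**Real arithmetic.** Lemma 3.2 follows Ferrante and Rackoff [12] and Sontag [20]. The idea of enumerating sign conditions level by level in a shallow computation with few real parameters comes from algebraic complexity; see Koiran and Perifel [15]. Step 3 applies it to the weight vector of a multi-objective MDP. Exponentially many breakpoints in parametric linear programming go back to Murty [17]. The tent-map iteration in Appendix B is familiar from lower bounds for neural networks [22].

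## 9 Conclusion and Future Work

Relational properties with reachability objectives can be checked in polynomial space for two reasons. The set of visited states grows only polynomially often, and optimal behaviour depends on only polynomially many real weights. Together these keep the achievable polytope singly exponential. Deterministic automata remove the first restriction, and the complexity rises accordingly.

Our algorithm saves space by recomputation, and we do not expect it to compete with the implementation of [14]. The classification concerns general schedulers and does not cover nested probability operators. It would be interesting to know whether Theorem 5.3 extends to expected rewards and long-run averages.

## A Proof of Theorem 5.6

**The value to be realized.** Let $N=2^m$, and let $\Pi$ be the product of the primes in $[N,2N)$. Chebyshev's estimates give $\Pi\ge2^{\Omega(N)}$. For each such prime $p$, let $c_p\in\{1,\dots,p-1\}$ be the inverse of $\Pi/p$ modulo $p$. For the other integers $p\in[N,2N)$, let $c_p=0$.

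The integer $\sum_p c_p\Pi/p$ is congruent to $1$ modulo every prime factor of $\Pi$. Hence

$$\sum_{p=N}^{2N-1}\frac{c_p}{p}=K+\frac1\Pi\qquad\text{for an integer }0\le K<N.$$

The number $c_p$ is computable in space $\mathrm{poly}(m)$, by multiplying residues modulo $p$. By [21], there is therefore a quantified Boolean formula $Q_1y_1\cdots Q_ry_r.\ \bigwedge_jC_j$ of size $\mathrm{poly}(m)$, with clauses $C_j$, that expresses

$$c=c_p\ \text{ and }\ e=p-c_p.$$

Its free variables are the $m$ low binary digits of $p$ and the $m+1$ digits of each of $c$ and $e$.

**The MDP.** The first phase follows the reduction in [18]. It assigns the variables in order, visiting one of two states for each. The digits of $p$ and the universal variables are assigned by fair coins. The digits of $c,e$ and the existential variables are assigned by actions. Let $T_j$ be the set of assignment states that satisfy $C_j$.

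The second phase is a loop. It draws one of the digits of $c$ and $e$, where a digit of weight $2^i$ has probability proportional to $2^i$. The scheduler declares a value for this digit by moving to one of two states. After a $0$, the loop restarts. After a $1$, the run enters an absorbing state: $\mathit{win}$ for a digit of $c$, and $\mathit{lose}$ for a digit of $e$.

For each digit $z$ of $c$ or $e$, let $T_z^a$ contain the two states in which $z$ is assigned or declared to be $a$. Consider

$$J=\Pr(\Diamond\mathit{win})-2^r\Big[\sum_j\big(1-\Pr(\Diamond T_j)\big)+\sum_z\big(\Pr(\Diamond T_z^0)+\Pr(\Diamond T_z^1)-1\big)\Big].$$

The bracket is the expected number of unsatisfied clauses plus the expected number of falsely declared digits.

**The optimum.** By (F3), it suffices to consider deterministic schedulers. Fix one and condition on $p$, which determines $c$ and $e$.

Suppose some outcome of the at most $r$ remaining coin tosses of the first phase falsifies a clause. Then the expected penalty is at least $1$, and the conditional value is at most $0$.

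Otherwise the quantified formula is true, so $c=c_p$ and $e=p-c_p$. Runs with a false declaration contribute at most $0$. A truthful run wins only if the first drawn digit with value $1$ belongs to $c$. This has probability $c/(c+e)=c_p/p$.

In both cases the conditional value is at most $c_p/p$. Choosing the correct $c,e$, satisfying all clauses and declaring truthfully attains this bound. Therefore

$$\max_\sigma J=\frac KN+\frac1{N\Pi}.$$

Take the property $\exists\sigma.\ J>K/N$ and move its constants to the right-hand side. This is a RelReach instance of size $\mathrm{poly}(m)$ with gap $1/(N\Pi)$. The denominator of the maximum is at least $\Pi$. ∎

## B Proof of Theorem 7.1

### B.1 Simulating Programs

A *program* is a Turing machine with a fixed input and a polynomial space bound that halts on every run. In each step it reads one bit. Depending on the control state, this bit is chosen by a scheduler or tossed with a fair coin. The program can raise *flags* by entering designated control states. It thus describes a finite acyclic MDP. Its *flag vectors* are the vectors of flag probabilities under its schedulers.

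**Lemma B.1.** *From a program, one can compute in polynomial time an MDP with an initial state, a path formula $\mathit{ok}$ in class $\mathsf A$, and a reachability objective for each flag, with the following property. The probability vectors of these objectives under schedulers with $\Pr(\mathit{ok})=1$ are exactly the flag vectors.*

*Proof.* We use Kozen's encoding of computations [16]. The states of the MDP are letters. The scheduler chooses each next letter freely, except that a special letter $\#$ is followed by $0$ or $1$ with equal probability.

The formula $\mathit{ok}$ says that the word lists the configurations of a run, padded to a common length and each followed by the bit it reads. That bit must be preceded by $\#$ exactly when it is a coin toss. The halting configuration repeats forever.

One deterministic safety automaton checks the format and the first configuration. For each tape position, another remembers the three surrounding letters and the bit, and checks that position in the next configuration. These automata have polynomial size, and $\mathit{ok}$ is their conjunction.

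If $\Pr(\mathit{ok})=1$, every finite path of positive probability is a correct prefix. The scheduler's only freedom is then the program's choice bits. A flag is raised when a letter containing one of its control states is visited. ∎

### B.2 A Polygon That Stores Strings

Let $N=2^m$. The following program, the *gadget*, has two flags and runs in space $O(m)$. It has locations $a_i,b_i,d_i$ for $0\le i<N$, and starts in a uniformly drawn $d_i$.

- In $d_i$, the scheduler chooses $a_i$ (bit $1$) or $b_i$ (bit $0$).
- In $a_0$, it raises flag 1 and halts. In $b_0$, it halts.
- From $a_i$ with $i\ge1$, it moves to $d_{i-1}$ with probability $\frac12$, and otherwise halts.
- From $b_i$ with $i\ge1$, it moves to each of $a_{i-1},b_{i-1}$ with probability $\frac14$. With probability $8^{-i}$ it raises flag 2 and halts. Otherwise it halts.

The probability $8^{-i}$ is realized by $3i$ coin tosses and a counter. We call the bit chosen in the initial location $d_i$ the *answer* to $i$. Let $P\subseteq\mathbb R^2$ be the polygon of flag vectors.

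**Lemma B.2.** *There is a surjection $\beta$ from the vertices of $P$ onto $\{0,1\}^N$ such that every scheduler with flag vector $x$, where $x$ is a vertex, almost surely answers $\beta(x)_i$ to $i$.*

*Proof.* Give the flags weights $w=(w_1,w_2)$. Let $D_i$ be the optimal value of $a_i$ minus that of $b_i$. Since $\frac12\max(u,v)-\frac14(u+v)=\frac14|u-v|$, we have $D_i=\frac14|D_{i-1}|-8^{-i}w_2$. Hence $E_i=8^iD_i$ satisfies

$$E_0=w_1,\qquad E_i=2|E_{i-1}|-w_2.$$

Call $w$ *generic* if all $E_i$ are nonzero. Generic weights are dense, because $E_i$ is piecewise linear in $w_1$ with slopes $\pm2^i$.

For generic $w$, a scheduler is optimal exactly when it almost surely chooses $a_i$ if $E_i>0$ and $b_i$ if $E_i<0$. The optimal flag vector $x(w)$ is then unique, so it is a vertex. Conversely, the normal cone of each vertex has nonempty interior, so each vertex is $x(w)$ for some generic $w$.

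Every scheduler achieving $x(w)$ is optimal for $w$, and every $d_i$ is the initial location with positive probability. Thus $\beta(x(w))_i:=[E_i>0]$ is well defined and gives the answers.

To realize a prescribed sign pattern, take $w_2=1$ and $E_{N-1}=\pm\frac12$, and work backwards with $E_{i-1}=\pm(E_i+1)/2$. All these values lie in $(-1,1)\setminus\{0\}$, and each sign can be chosen freely. ∎

### B.3 The Reduction

Let a language in $\Sigma_{k-1}^{\mathrm{EXP}}$ be given by $Q_1X_1\cdots Q_{k-1}X_{k-1}.\ R(z,X_1,\dots,X_{k-1})$, where $|X_j|=N=2^{\mathrm{poly}(|z|)}$. Put $R'=\neg R$ if $k>1$ and $Q_{k-1}=\exists$, and $R'=R$ otherwise.

By [8], $R'$ is decided by an alternating polynomial-space machine that evaluates the computation tableau of $R'$ backwards. Each branch halts by accepting, by rejecting, or by asserting one input bit $X_j[i]=c$.

The *verifier* is a program that simulates this machine, using choices for existential moves and coins for universal moves. It raises a flag $\mathit{fail}$ on rejection. It then runs $k-1$ copies of the gadget in sequence, each with its own two flags. It also raises $\mathit{fail}$ if the branch asserted $X_j[i]=c$, copy $j$ drew index $i$, and the answer differs from $c$.

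**Claim.** *Let $x_1,\dots,x_{k-1}$ be vertices of $P$. The verifier has a scheduler with $\Pr(\mathit{fail})=0$ and flag vector $x_j$ in each copy $j$ if and only if $R'(z,\beta(x_1),\dots,\beta(x_{k-1}))$ holds.*

*Proof.* Given any history up to the start of copy $j$, the conditional flag vector of that copy lies in $P$. If the average of these vectors is the vertex $x_j$, then each one of positive probability equals $x_j$. By Lemma B.2, the answers of copy $j$ then follow $\beta(x_j)$ after every such history.

Each index is drawn with positive probability. So $\Pr(\mathit{fail})=0$ holds exactly when every branch of positive probability accepts or makes a true assertion. This is possible exactly when the alternating machine accepts. In that case, follow an accepting strategy and then achieve $x_j$ in copy $j$. ∎

Encode the gadget and the verifier by Lemma B.1, on disjoint parts of one MDP. For the gadget, write $\mathit{ok}(\sigma)$ for $\Pr^\sigma(\mathit{ok})=1$, and $x(\sigma)$ for the flag vector. The vertices of $P$ are defined by

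$$\mathit{Vert}(\sigma):=\mathit{ok}(\sigma)\wedge\forall\tau,\tau'.\ \Big(\mathit{ok}(\tau)\wedge\mathit{ok}(\tau')\wedge x(\tau)+x(\tau')=2x(\sigma)\ \to\ x(\tau)=x(\tau')\Big).$$

The condition in the claim, with $x_j=x(\sigma_j)$, is a formula $\exists\rho.\ \Psi$ with $\Psi$ quantifier-free. Let $W$ be this formula if $R'=R$, and its negation otherwise. By the claim and the surjectivity of $\beta$, the input $z$ belongs to the language exactly when

$$Q_1\sigma_1\in\mathit{Vert}\ \cdots\ Q_{k-1}\sigma_{k-1}\in\mathit{Vert}.\ W.$$

The guard of an existential $\sigma_j$ contributes universal variables $\tau,\tau'$. The guard of a universal $\sigma_j$ occurs negatively and contributes existential ones. In both cases they merge into the next block. The prenex form therefore has $k$ blocks, starts existentially, and is computable in polynomial time. ∎
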